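# An Ising sandpile which finds its critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give each site of the Ising model in a box of $\mathbb Z^d$ its own temperature. At each step one site is cooled, and the Wolff cluster of this site, which plays the role of an avalanche, equalizes its temperatures. Heat enters only through the boundary (through the edges of the box if $d\ge3$). We prove, for every $d\ge2$ and for any two bath temperatures on either side of $T_c$, that the bulk temperature converges to $T_c$ and that the spins converge to the critical Ising measure. In the plane, the limiting probability that an avalanche has at least $s$ sites is of order $s^{-1/15}$.

## 1. Introduction

### 1.1 Definition of the model and convergence result

This article studies a dynamics built like a sandpile: the driving is slow, avalanches spread between neighbours, and a quantity is conserved in the bulk. We prove that it settles in the critical state of the Ising model. No parameter is tuned, and none depends on the size of the system.

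Fix $d\ge2$ and two temperatures $0<T_-\le T_+<\infty$. Let $\Lambda(n)=\{-n,\dots,n\}^d$. The *frame* $F_n$ is the set of sites of $\Lambda(n)$ with at least $d-1$ coordinates equal to $\pm n$. For $d=2$ this is the boundary of the box.

A *temperature field* is a map $T:\Lambda(n)\to[T_-,T_+]$ equal to $T_+$ on $F_n$. For neighbours $x,y$ we put $T_{xy}=(T_x+T_y)/2$. The associated Ising measure, with free boundary conditions, is
$$\mu_T(\sigma)\ \propto\ \exp\Big(\sum_{\{x,y\}:\,x\sim y}\frac{\sigma_x\sigma_y}{T_{xy}}\Big).$$
One step of the dynamics has three stages.

1. **Relaxation.** The spins reach equilibrium: $\sigma$ is drawn from $\mu_T$.
2. **Avalanche.** A uniformly chosen site $X$ flips. Each site $x$ which flips causes each unflipped neighbour $y$ carrying its former spin to flip, independently with probability $1-e^{-2/T_{xy}}$. We write $\mathcal A$ for the set of flipped sites. This is Wolff's cluster move [Wol89].
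3. **Heat exchange.** The value $T_X$ is replaced by $T_-$. All temperatures in $\mathcal A$ are then replaced by their mean. Finally, the frame is reset to $T_+$.

This defines a Markov chain on temperature fields. It has a unique stationary law by Doeblin's criterion, since successive one-site avalanches can set the whole field to $T_-$ off the frame.

Start the chain from any law. Take integers $t_n$ with $t_n/n^d\to\infty$, and observe a step chosen uniformly among the first $t_n$. We write $\mathbb P_n$ for the law of $(T,\sigma,X,\mathcal A)$, where $T$ is the field at the start of this step and $\sigma$ is the configuration after relaxation. The stationary regime is a special case. Let $T_c$ be the critical temperature of the Ising model on $\mathbb Z^d$.

**Theorem 1.** *Let $T_*$ be the median of $T_-,T_c,T_+$. Then $\mathbb E_n|T_X-T_*|\to0$. In particular, whenever $T_-\le T_c\le T_+$,*
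$$\lim_{n\to\infty}\ \frac1{|\Lambda(n)|}\sum_{x\in\Lambda(n)}\mathbb E_n|T_x-T_c|\ =\ 0.$$

The critical point thus becomes a critical phase, which occupies an open set of parameters. A step removes at most $T_+-T_-$ units of heat, so from a hot start the order $n^d$ in the condition on $t_n$ cannot be lowered.

**Theorem 2.** *Assume $T_-\le T_c\le T_+$, and let $n\to\infty$.*

1. *The configuration $(\sigma_{X+z})_z$ converges in law to the critical Ising measure on $\mathbb Z^d$.*
2. *The set $\mathcal A-X$ converges in total variation to the cluster of the origin in the critical FK-Ising model. This cluster is almost surely finite and has infinite mean size.*
3. *If $d=2$, then, up to positive constants and for all $s,r\ge1$ and $z\ne0$,*
$$\lim_n\mathbb P_n(|\mathcal A|\ge s)\asymp s^{-1/15},\qquad \lim_n\mathbb P_n(\operatorname{diam}\mathcal A\ge r)\asymp r^{-1/8},\qquad \lim_n\mathbb E_n[\sigma_X\sigma_{X+z}]\asymp|z|^{-1/4}.$$

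### 1.2 Self-organized criticality

Bak, Tang and Wiesenfeld [BTW87] proposed that slow driving, conservative avalanches and boundary dissipation can bring a system to a critical state; see also [DMVZ00]. Few instances are proved. The density conjecture for activated random walk was established on the line in [HJJ24], and the avalanche exponents of the Abelian sandpile were computed for $d\ge5$ in [Hut20]. For the planar Abelian sandpile, even the finiteness of avalanches is a recent result [BR26].

Another approach starts from a known phase transition and lets the state act on the control parameter [SJD95]. It was made rigorous for the Curie–Weiss model by Cerf and Gorny [CG16], and for percolation by Cerf and Forien [CF22]. Forien [For21] treated the planar Ising model, which is our starting point. He replaces the temperature by $m(\sigma)^2/n^{2a}$, where $m$ is the magnetization, and shows that it concentrates at $T_c$ when $81/41<a<2$.

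These models are static and rest on a global interaction, a drawback discussed in [For21]. Dynamical schemes with one global temperature have been studied numerically [MCL+95, TO01, PP06]. We know of no earlier proof that a conservative avalanche dynamics converges to the critical Ising state.

Several ideas come from elsewhere. Our mechanism is a form of singular diffusion, which was proposed as an explanation of self-organized criticality in [CCGS90] and observed in helium [MDB+97]. Sandpiles with continuous heights go back to [Zha89]. The quadratic functional of section 3 is the usual one for averaging processes [AL12], and the use of disjoint slabs in section 5.3 is inspired by [CCN87].

### 1.3 Extension to percolation and to the Potts model

The avalanche is the cluster of $X$ in a random-cluster configuration with cluster weight $q=2$ (section 2.2). The same dynamics therefore makes sense for every $q\ge1$, with $T_c$ the corresponding critical temperature.

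**Theorem 3.** *Suppose that $q\in\{1,2\}$ and $d\ge2$, or that $1\le q\le4$ and $d=2$. Then the conclusion of Theorem 1 holds. If $T_-\le T_c\le T_+$, the bond configuration seen from $X$ converges in law to the critical random-cluster measure.*

For $q=1$ there is no relaxation stage, since the avalanche is grown with independent coin tosses. We then have an ordinary stochastic sandpile which converges to critical percolation.

### 1.4 Outline of the paper

Let $G(x,y)$ be the probability, given the field $T$, that an avalanche started at $x$ reaches $y$. Averaging destroys variance, while a step creates only a bounded amount of it. In section 3 we deduce that
$$\mathbb E_n\sum_y G(X,y)\,(T_X-T_y)^2\ \le\ C.\tag{1}$$
All our estimates come from confronting (1) with the behaviour of clusters away from $T_c$.

Section 4 excludes hot regions. Such a region is cooled at a steady rate, so it must be reheated by avalanches whose mean temperature exceeds $T_c$. By (1), these avalanches contribute a bounded amount to the mean avalanche size. Moreover, only a small proportion of the sites of a large avalanche lie on the frame. Hot avalanches therefore carry too little heat.

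Section 5 excludes cold regions. Once the temperature is at most $T_c+o(1)$, the susceptibility diverges, and (1) forces the field to be locally constant. An avalanche started in a large cold region reaches many warmer sites, whatever the field is elsewhere. This contradicts (1).

### 1.5 Naturalness of the model

No rule involves $T_c$, a critical exponent or the global magnetization. The heat exchange can be seen as conduction along the avalanche, completed before the next step.

The relaxation stage expresses the separation of time scales which is usual for sandpiles, and it need not be exact. The law of the avalanche enters the proofs only through expectations of quantities bounded by $Cn^d$. It is therefore enough that, given the past, the law of $\sigma$ be within $o(n^{-d})$ of $\mu_T$ in total variation. Nearest-neighbour Glauber dynamics run for long enough achieves this.

We leave three questions open.

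- We do not know whether the relaxation stage can be removed altogether when $q>1$.
- For $d\ge3$ our proof does not allow the whole boundary to be hot, because Lemma 6 uses that the frame is one-dimensional.
- We obtain no rate of convergence. A heuristic heat balance at the boundary suggests that $T_X-T_c$ is of order $n^{-8/11}$ for the planar Ising model.

## 2. Definitions and notations

### 2.1 Boxes and constants

Distances are taken in the supremum norm. We write $\Lambda(x,r)=x+\Lambda(r)$, and $\partial\Lambda(x,r)$ for the set of sites at distance exactly $r$ from $x$. Put
$$V=\Lambda(n),\qquad F=F_n,\qquad N=|V|,\qquad \Delta=T_+-T_-.$$
We take $n$ large enough that $t_n\ge N$. The frame is a union of $d2^{d-1}$ segments, so
$$|F\cap\Lambda(x,r)|\le d2^{d-1}(2r+1)\qquad\text{and}\qquad |F|/N\to0.\tag{2}$$

From now on $(q,d)$ is as in Theorem 3. Constants $c,C>0$ may depend on $q$, $d$, $T_\pm$ and the temperatures $\theta$ fixed in each statement. They never depend on $n$ or on the field $T$.

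### 2.2 The random-cluster model

We refer to [Gri06] for this paragraph. With $p_e=1-e^{-2/T_e}$, the random-cluster measure on the edges of $V$ is
$$\phi_T(\omega)\ \propto\ q^{\#\{\text{clusters of }\omega\}}\prod_e p_e^{\omega_e}(1-p_e)^{1-\omega_e}.$$
We write $\mathcal C(x)$ for the cluster of $x$. For a constant temperature $\theta$, the free and wired measures on the graph induced by a set $B$ are $\phi^0_{B,\theta}$ and $\phi^1_{B,\theta}$. Their infinite-volume limits are $\phi^0_\theta$ and $\phi^1_\theta$.

When $q=2$, open each edge $e$ joining equal spins with probability $p_e$. By the Edwards–Sokal coupling this gives $\omega\sim\phi_T$, and given $\omega$ the clusters carry independent uniform spins. The avalanche is then $\mathcal C(X)$. For every $q$, we may thus regard $\mathbb P_n$ as follows: given $T$, the site $X$ is uniform, $\omega\sim\phi_T$ is independent of $X$, and $\mathcal A=\mathcal C(X)$.

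We use the FKG inequality and three standard properties.

- **Finite energy.** Given all other edges, an edge is open with probability in $[c,1-c]$.
- **Lower comparison.** If $T\le\theta$ on $B\subset V$, then the law of the edges of $B$, given all other edges, dominates $\phi^0_{B,\theta}$.
- **Upper comparison.** If $T\ge\theta$ on $B=\Lambda(x,r)\cap V$, then this conditional law is dominated by the restriction of $\phi^1_{\Lambda(x,r),\theta}$.

For a field $T$ and $x,y\in V$, set
$$G(x,y)=\phi_T(x\leftrightarrow y),\qquad \chi(x)=\sum_{y\in V}G(x,y).$$
The FKG inequality gives $G(x,z)\ge G(x,y)G(y,z)$. With finite energy, this yields
$$G(x,z)\ \ge\ c_r\,G(x,y)\qquad\text{whenever }|y-z|\le r.\tag{3}$$

### 2.3 Results on the homogeneous model

**(A) Exponential decay** [DRT19, Theorem 1.2]. If $\theta>T_c$, then $\phi^1_{\Lambda(r),\theta}(0\leftrightarrow\partial\Lambda(r))\le Ce^{-cr}$.

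**(B) The critical point.** We have $\phi^0_{T_c}=\phi^1_{T_c}$ and $\sum_z\phi^0_{T_c}(0\leftrightarrow z)=\infty$. For $q=2$, this measure has no infinite cluster and the critical Ising measure is unique. See [Gri99] for $q=1$, [Sim80, ADS15] for $q=2$, and [DST17] for $d=2$.

**(C) Duality** [BDC12]. If $d=2$ and $\theta<T_c$, the dual of the free measure on a box at temperature $\theta$ is a wired measure at a temperature above $T_c$.

**(D) Slabs** ([Bod05] for $q=2$; [GM90] and [Gri99, Lemma 7.78] for $q=1$). Let $d\ge3$ and $\theta<T_c$. There exist $L$ and $c>0$ such that, for all $m\ge L$, any two sites of $S=\{-L,\dots,L\}^{d-2}\times\{-m,\dots,m\}^2$ are connected with probability at least $c$ under $\phi^0_{S,\theta}$.

The same then holds, with a smaller constant, for $\{-L,\dots,L\}\times\{-m,\dots,m\}^{d-1}$. Indeed, by finite energy we may assume that the long coordinates of both sites are at most $m-L$ in absolute value. We change these coordinates one at a time, each inside a copy of $S$, and apply the FKG inequality.

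**(E) The Simon–Lieb inequality** ([Sim80, Lie80], in the form given in [DT16]; for $q=1$ it follows from the BK inequality). Let $q\in\{1,2\}$, let $U\subset R$ be finite, and let $y\in U$ and $s\in R\setminus U$. Then
$$\phi^0_{R,\theta}(y\leftrightarrow s)\ \le\sum_{u\in U,\ w\in R\setminus U,\ u\sim w}\phi^0_{U,\theta}(y\leftrightarrow u).$$

## 3. Upper bound on the dissipation

For $A\subset V$, let $\overline T(A)$ be the mean of $T$ on $A$. Define
$$D(A)=\sum_{y\in A}\big(T_y-\overline T(A)\big)^2,\qquad \mathcal E(x)=\sum_{y\in V}G(x,y)(T_x-T_y)^2.$$
The purpose of this section is to prove (1), in the following form.

**Lemma 1.** *We have $\mathbb E_n\mathcal E(X)=2\,\mathbb E_nD(\mathcal A)\le12\Delta^2$.*

### 3.1 The balance inequality

Let $T'$ be the field at the end of the observed step. If $\Phi$ is a function of the field with values in $[0,M]$, a telescopic sum over the $t_n$ steps gives
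$$\big|\mathbb E_n[\Phi(T')-\Phi(T)]\big|\ \le\ M/t_n.\tag{4}$$

*Proof of Lemma 1.* For every $A$, we have $\sum_{y,z\in A}(T_y-T_z)^2=2|A|D(A)$. A cluster $A$ contains $X$ with probability $|A|/N$. Hence
$$\mathbb E_n[D(\mathcal A)\mid T]=\frac1{2N}\sum_{y,z\in V}G(y,z)(T_y-T_z)^2=\frac12\,\mathbb E_n[\mathcal E(X)\mid T].$$

Now take $\Phi(T)=\sum_y(T_+-T_y)^2$, which lies in $[0,\Delta^2N]$. Let $\widetilde D$ be the value of $D(\mathcal A)$ computed after $T_X$ has been replaced by $T_-$. Cooling $X$ raises $\Phi$ by at most $\Delta^2$. Averaging lowers it by exactly $\widetilde D$, and resetting the frame does not raise it. Thus (4) gives $\mathbb E_n\widetilde D\le2\Delta^2$.

Finally, $D(\mathcal A)^{1/2}$ is the Euclidean distance from $T|_{\mathcal A}$ to the constant functions. Therefore $D(\mathcal A)^{1/2}\le\widetilde D^{1/2}+\Delta$, and $\mathbb E_nD(\mathcal A)\le6\Delta^2$. ∎

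### 3.2 Control of the local oscillations

Put $\operatorname{osc}_r(y)=\max\{|T_z-T_y|:z\in\Lambda(y,r)\cap V\}$. The next lemma says that the field is flat wherever the susceptibility is large.

**Lemma 2.** *For every $r$ and every field,*
$$\sum_{y\in V}\chi(y)\operatorname{osc}_r(y)^2\ \le\ C_r\sum_{y\in V}\mathcal E(y).$$

*Proof.* Let $y,z\in V$ with $|y-z|\le r$. For every $x$,
$$(T_y-T_z)^2\le2(T_x-T_y)^2+2(T_x-T_z)^2.$$
Multiply by $G(x,y)$, use (3) in the last term, and sum over $x$. This gives
$$\chi(y)(T_y-T_z)^2\le2\,\mathcal E(y)+2c_r^{-1}\mathcal E(z).$$
It remains to sum over $y$ and $z$. ∎

## 4. Exclusion of supercritical temperatures

This section is devoted to the following result.

**Lemma 3.** *For every $\theta>\max(T_c,T_-)$, we have $\mathbb E_n(T_X-\theta)_+\to0$.*

The first two paragraphs contain estimates which hold for every field. We apply them to the dynamics in section 4.3.

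### 4.1 Control of the susceptibility of the hot sites

**Lemma 4.** *Let $\theta_0>T_c$. There exists $r$ such that, if $T\ge\theta_0$ on $\Lambda(y,r)\cap V$, then*
$$\chi(y)\ \le\ |\Lambda(r)|+\frac1{4|\Lambda(r)|}\sum_{z\in\Lambda(y,r)\cap V}\chi(z).$$

*Proof.* By (A), choose $r$ such that $\phi^1_{\Lambda(r),\theta_0}(0\leftrightarrow\partial\Lambda(r))\le1/(4|\Lambda(r)|)$. Let $B=\Lambda(y,r)\cap V$ and $w\in V\setminus B$.

If $y\leftrightarrow w$, two events occur. First, $y$ is joined to $\partial\Lambda(y,r)$ by edges of $B$. Second, some $z\in B$ is joined to $w$ without using any edge of $B$. Condition on the edges outside $B$ and use the upper comparison. We get
$$G(y,w)\le\frac1{4|\Lambda(r)|}\sum_{z\in B}G(z,w).$$
Sum over $w\in V\setminus B$, and bound $G(y,w)$ by $1$ for $w\in B$. ∎

A hot site can have a large susceptibility, because it may lie close to a cold region. We now show that this is always paid for by dissipation.

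**Lemma 5.** *For every $\theta>T_c$ and every field,*
$$\sum_{y:\,T_y\ge\theta}\chi(y)\ \le\ CN+C\sum_{y\in V}\mathcal E(y).$$

*Proof.* Choose $T_c<\theta_0<\theta_1<\theta$, and take $r$ from Lemma 4. Set
$$f(y)=(T_y-\theta_1)_+^2,\qquad S=\sum_yf(y)\chi(y),\qquad O=\sum_y\chi(y)\operatorname{osc}_r(y)^2.$$
If $f(y)>0$, then either $\operatorname{osc}_r(y)>\theta_1-\theta_0$, or Lemma 4 applies at $y$. Since $f$ is bounded, in all cases
$$f(y)\chi(y)\ \le\ C+C\chi(y)\operatorname{osc}_r(y)^2+\frac1{4|\Lambda(r)|}\sum_{z\in\Lambda(y,r)\cap V}f(y)\chi(z).$$
In the last sum, $f(y)\le2f(z)+2\operatorname{osc}_r(z)^2$. Each site $z$ appears for at most $|\Lambda(r)|$ values of $y$. Summing over $y$ therefore gives
$$S\le CN+CO+\tfrac12S.$$
We conclude with Lemma 2, since $f(y)\ge(\theta-\theta_1)^2$ when $T_y\ge\theta$. ∎

### 4.2 Control of the number of contacts with the frame

For $A\subset V$, let $k(A)=|A\cap F|$.

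**Lemma 6.** *For every $\varepsilon>0$, every field and every $s\in F$,*
$$\phi_T\Big[\,|\mathcal C(s)|\,\mathbb 1\{k(\mathcal C(s))>\varepsilon|\mathcal C(s)|\}\Big]\ \le\ C_\varepsilon.$$

*Proof.* Let $\rho=\max\{|y-s|:y\in\mathcal C(s)\}$. By (2), if $\rho=m\ge1$ and $k(\mathcal C(s))>\varepsilon|\mathcal C(s)|$, then $|\mathcal C(s)|\le bm$, where $b=3d2^{d-1}/\varepsilon$. We show that this is exponentially unlikely in $m$.

Let $K_j$ be the set of sites of $\partial\Lambda(s,j)$ joined to $s$ by an open path inside $\Lambda(s,j)$. These sets are disjoint subsets of $\mathcal C(s)$. Call $j$ *narrow* if $|K_j|\le2b$. On the event $\{\rho=m,\ |\mathcal C(s)|\le bm\}$, at least $m/2$ of the indices $0\le j<m$ are narrow. For each of them, an open edge leads from $K_j$ to the complement of $\Lambda(s,j)$.

Reveal the edges of $\Lambda(s,j)\cap V$ for $j=0,1,2,\dots$ in turn. At a narrow index, at most $4db$ edges lead out from $K_j$, and they are not yet revealed. By finite energy, they are all closed with conditional probability at least some $\eta=\eta(\varepsilon)>0$. Hence
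$$\phi_T\big(\rho=m,\ |\mathcal C(s)|\le bm\big)\le(1-\eta)^{m/2}.$$
The expectation in the statement is thus at most $1+\sum_{m\ge1}bm(1-\eta)^{m/2}$. ∎

### 4.3 Moving to the dynamics

*Proof of Lemma 3.* Take $\Phi(T)=\sum_y(T_y-\theta)_+$, and let $H$ be the event $\{\overline T(\mathcal A)>\theta\}$. We claim that
$$\Phi(T')-\Phi(T)\ \le\ -(T_X-\theta)_+\mathbb 1_{X\notin F}+\Delta\,k(\mathcal A)\mathbb 1_H.\tag{5}$$

Suppose first that $H$ fails. Cooling $X$ can only lower the mean, so every site of $\mathcal A\setminus F$ ends the step at a temperature at most $\theta$. All other sites end the step at their initial temperature. This gives (5).

Suppose now that $H$ occurs. Since $T_-<\theta$, cooling $X$ lowers $\Phi$ by $(T_X-\theta)_+$. Averaging does not raise $\Phi$, by convexity. Resetting the frame raises it by at most $\Delta k(\mathcal A)$. This gives (5) again.

By (2), (4) and (5),
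$$\mathbb E_n(T_X-\theta)_+\ \le\ \Delta\,\mathbb E_n[k(\mathcal A)\mathbb 1_H]+o(1).\tag{6}$$
For $\varepsilon>0$, we write
$$k(\mathcal A)\mathbb 1_H\ \le\ \varepsilon|\mathcal A|\mathbb 1_H+k(\mathcal A)\mathbb 1\{k(\mathcal A)>\varepsilon|\mathcal A|\}.\tag{7}$$

To bound the first term, fix $\theta'\in(T_c,\theta)$. On $H$, a site $y\in\mathcal A$ with $T_y<\theta'$ contributes at least $(\theta-\theta')^2$ to $D(\mathcal A)$. Hence
$$|\mathcal A|\mathbb 1_H\ \le\ \big|\{y\in\mathcal A:T_y\ge\theta'\}\big|+\frac{D(\mathcal A)}{(\theta-\theta')^2}.$$
Given $T$, a site $y$ belongs to $\mathcal A$ with probability $\chi(y)/N$. Lemmas 1 and 5 therefore give $\mathbb E_n[|\mathcal A|\mathbb 1_H]\le C$, with $C$ independent of $\varepsilon$.

For the second term of (7), we count the pairs $(x,s)\in V\times F$ which lie in the same cluster. Its conditional expectation given $T$ equals
$$\frac1N\sum_{s\in F}\phi_T\Big[\,|\mathcal C(s)|\,\mathbb 1\{k(\mathcal C(s))>\varepsilon|\mathcal C(s)|\}\Big].$$
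By Lemma 6 this is at most $C_\varepsilon|F|/N$, which tends to $0$.

So (6) gives $\limsup_n\mathbb E_n(T_X-\theta)_+\le C\varepsilon$ for every $\varepsilon>0$. ∎

## 5. Exclusion of subcritical temperatures

We now prove the complementary bound.

**Lemma 7.** *Assume $T_-\le T_c$. For every $\theta<\min(T_c,T_+)$, we have $\mathbb P_n(T_X<\theta)\to0$.*

### 5.1 Flatness of the field

**Lemma 8.** *Assume $T_-\le T_c$. For every $r$, $\operatorname{osc}_r(X)\to0$ in probability.*

*Proof.* Let $M>0$. By (B) and the continuity of finite-volume probabilities in the temperature, there exist $\ell$ and $\theta>T_c$ such that
$$\sum_{z\in\Lambda(\ell)}\phi^0_{\Lambda(\ell),\theta}(0\leftrightarrow z)\ge M.$$
The site $X$ is uniform and independent of $T$. So Lemma 3 and a union bound show that, with probability tending to $1$, we have $\Lambda(X,\ell)\subset V$ and $T\le\theta$ on this box. The lower comparison then gives $\chi(X)\ge M$. Thus $\chi(X)\to\infty$ in probability.

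On the other hand, $\mathbb E_n[\chi(X)\operatorname{osc}_r(X)^2]\le C_r$ by Lemmas 1 and 2. The result follows. ∎

The remaining ingredient is an estimate which, once more, holds for every field.

**Lemma 9.** *Let $0<\theta<\min(T_c,T_+)$ and $M>0$. There exists $r$ with the following property. For every $n$ and every field, put $W=\{w\in V:T_w>\theta\}$. If $\Lambda(x,r)\subset V\setminus W$, then*
$$\sum_{w\in W}G(x,w)\ \ge\ M.$$

Note that $W\supset F$, because $\theta<T_+$. In both cases below we prove the lower bound $cJ$, where $J$ is an arbitrary integer, $r$ is large in terms of $J$, and $c$ does not depend on $J$.

### 5.2 The planar case

*Proof of Lemma 9 for $d=2$.*

**Decay of dual paths away from $W$.** Let $L\ge2$. For $v\in\mathbb Z^2$, let $E_v$ be the event that a dual path crossing only closed edges goes from $v+[-L,L]^2$ to the complement of $v+[-2L,2L]^2$. This event is decreasing and depends only on the edges of $\Lambda(v,3L)$.

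If $\Lambda(v,3L)\subset V\setminus W$, the lower comparison bounds its probability, given all other edges, by
$$\eta_L=\phi^0_{\Lambda(3L),\theta}(E_0).$$
By (A) and (C), $\eta_L\to0$ as $L\to\infty$.

Call an edge *remote* if both its endpoints lie in $V$ at distance more than $6L$ from $W$. Since $W$ contains the boundary of $V$, the box of radius $6L$ around such an endpoint lies in $V\setminus W$.

Consider a dual path of diameter $m>4L$ which crosses only closed remote edges. The points $v\in L\mathbb Z^2$ within distance $L$ of this path form a connected subset of the grid $L\mathbb Z^2$, with at least $m/L$ elements. Each of them realizes $E_v$ and satisfies $\Lambda(v,3L)\subset V\setminus W$.

Among any $j$ points of the grid, at least $j/49$ have pairwise disjoint boxes $\Lambda(v,3L)$. The number of connected sets of $j$ grid points containing a given point is at most $C_0^j$, with $C_0$ absolute. Fix $L$ so large that $C_0\eta_L^{1/49}\le1/2$. Then, for every dual vertex $u$ and every $m\ge0$,
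$$\phi_T\big(\text{some dual path from }u\text{ of diameter}\ge m\text{ crosses only closed remote edges}\big)\le Ce^{-cm}.\tag{8}$$

**The cluster of $x$ is large.** Let $\gamma$ be the outer boundary of $\mathcal C(x)$. It is a dual circuit around $x$. Each edge it crosses has exactly one endpoint in $\mathcal C(x)$, and is either closed or leaves $V$.

For $r$ large, a dual circuit around $x$ of diameter less than $r/2$ crosses only remote edges. By (8), there is a constant $m_0$ such that, with probability at least $1/2$, no dual circuit around $x$ with diameter in $[m_0,r/2)$ crosses only closed edges. This event is increasing. Intersect it with the event that all edges of $\Lambda(x,m_0)$ are open. The FKG inequality and finite energy give
$$\phi_T(\operatorname{diam}\gamma\ge r/2)\ge c_1,\tag{9}$$
where $c_1>0$ does not depend on $r$.

**The cluster of $x$ often comes close to $W$.** Suppose that $\gamma$ has diameter $m$ and crosses fewer than $J$ non-remote edges. Removing them leaves at most $J$ arcs, one of which has diameter at least $m/J-1$. This arc starts within distance $m$ of $x$. By (8), the probability that this happens for some $m\ge r/2$ is at most
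$$\sum_{m\ge r/2}Cm^2e^{-c(m/J-1)},$$
which is less than $c_1/2$ for $r$ large.

Together with (9), this shows that $\gamma$ crosses at least $J$ non-remote edges with probability at least $c_1/2$. In that case, $\mathcal C(x)$ contains at least $J/4$ sites within distance $6L+1$ of $W$. Hence
$$\sum_{y:\ \operatorname{dist}(y,W)\le6L+1}G(x,y)\ \ge\ c_1J/8.$$
By (3), we obtain $\sum_{w\in W}G(x,w)\ge cJ$. ∎

### 5.3 Higher dimensions

*Proof of Lemma 9 for $d\ge3$.* Here $q\in\{1,2\}$. Take $L$ from (D) and $r\ge(2L+1)J$. For $0\le j<J$, put
$$y_j=x+(2L+1)j\,e_1,\qquad R_j=\{z\in V:|z_1-(y_j)_1|\le L\}.$$
The slabs $R_j$ are disjoint, and each has full width $2L+1$ because $\Lambda(x,r)\subset V$. The slab $R_j$ contains the site $y_j\notin W$ and the site $s_j=((y_j)_1,n,\dots,n)\in F\subset W$.

Apply (D), and then (E) with $U=R_j\setminus W$. Since $T\le\theta$ on $U$, the lower comparison and (3) give
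$$c\ \le\ \phi^0_{R_j,\theta}(y_j\leftrightarrow s_j)\ \le\sum_{u\in U,\ w\in R_j\cap W,\ u\sim w}G(y_j,u)\ \le\ C\sum_{w\in R_j\cap W}G(y_j,w).$$

Next, $x$ and $y_j$ both lie in the slab $\{z\in\Lambda(x,r):|z_2-x_2|\le L\}$, on which $T\le\theta$. So (D) and the lower comparison give $G(x,y_j)\ge c$. By the FKG inequality,
$$\sum_{w\in W}G(x,w)\ \ge\ \sum_{j<J}G(x,y_j)\sum_{w\in R_j\cap W}G(y_j,w)\ \ge\ cJ.\qquad∎$$

### 5.4 Moving to the dynamics

*Proof of Lemma 7.* We may assume $\theta>0$. Choose $\theta_1$ with $\theta<\theta_1<\min(T_c,T_+)$. Let $M>0$, and take $r$ from Lemma 9 applied with $\theta_1$.

Suppose that $T_X<\theta$, that $\Lambda(X,r)\subset V$, and that $\operatorname{osc}_r(X)\le\theta_1-\theta$. Then $T\le\theta_1$ on $\Lambda(X,r)$, so
$$\mathcal E(X)\ \ge\ (\theta_1-\theta)^2\sum_{w:\,T_w>\theta_1}G(X,w)\ \ge\ (\theta_1-\theta)^2M.$$
By Lemma 8, the last two suppositions hold with probability tending to $1$. Lemma 1 and Markov's inequality then give
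$$\limsup_{n\to\infty}\mathbb P_n(T_X<\theta)\ \le\ \frac{12\Delta^2}{(\theta_1-\theta)^2M}.$$
Since $M$ is arbitrary, the lemma follows. ∎

## 6. Conclusion

It remains to assemble the two bounds and to identify the limiting state.

*Proof of Theorems 1 and 3.* If $T_-\ge T_c$, then $T_*=T_-$, and Lemma 3 suffices because $T_X\ge T_-$. If $T_-<T_c$, then $T_*=\min(T_c,T_+)$. Lemma 3 and the bound $T_X\le T_+$ give $\mathbb E_n(T_X-T_*)_+\to0$, while Lemma 7 gives $\mathbb E_n(T_*-T_X)_+\to0$.

Now assume $T_-\le T_c\le T_+$. Let $E$ be an increasing event depending on finitely many edges, all inside $\Lambda(r)$, and let $0<\varepsilon<T_c$. With probability tending to $1$, we have $\Lambda(X,r)\subset V$ and $|T-T_c|\le\varepsilon$ on this box. By the two comparisons, every limit point of the probability that $\omega$, seen from $X$, belongs to $E$ lies between
$$\phi^0_{\Lambda(r),T_c+\varepsilon}(E)\qquad\text{and}\qquad\phi^1_{\Lambda(r),T_c-\varepsilon}(E).$$
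Let $\varepsilon\to0$ and then $r\to\infty$. By (B), both bounds tend to $\phi(E)$, where $\phi=\phi^0_{T_c}$. Such events determine weak convergence. ∎

*Proof of Theorem 2.* Here $q=2$, so all clusters are finite under $\phi$.

**Convergence of the avalanche.** For a finite set $A$, the event $\{\mathcal C(0)=A\}$ depends on finitely many edges. Therefore $\mathbb P_n(\mathcal A-X=A)\to\phi(\mathcal C(0)=A)$. These limits sum to $1$, so the convergence holds in total variation. The limiting mean size is infinite by (B). This proves item 2.

**Convergence of the spins.** By the Edwards–Sokal coupling, $\mathbb E_n\prod_{z\in A}\sigma_{X+z}$ is the probability that every cluster meets $X+A$ in an even number of sites. Since the clusters of $\phi$ are finite, this probability converges to its value under $\phi$. That value is the corresponding correlation of the critical Ising measure, which proves item 1.

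**The planar exponents.** For $d=2$, it is known [DHN11] that
$$\phi(0\leftrightarrow z)\asymp|z|^{-1/4},\qquad\phi(0\leftrightarrow\partial\Lambda(r))\asymp r^{-1/8}.$$
This gives the last two estimates of item 3. The first is a standard consequence, which we derive for completeness.

Let $Y_r=|\mathcal C(0)\cap\Lambda(r)|$, so that $\phi[Y_r]\asymp r^{7/4}$. Taking $r=\lceil s^{8/15}\rceil$ gives
$$\phi(|\mathcal C(0)|\ge s)\ \le\ \phi(0\leftrightarrow\partial\Lambda(r))+\phi[Y_r]/s\ \le\ Cs^{-1/15}.$$
Integrating, we get $\phi[Y_r\mathbb 1_{Y_r<s}]\le Cs^{14/15}$ for every $r$. So if $r=\lceil bs^{8/15}\rceil$ with $b$ a large constant, then $\phi[Y_r\mathbb 1_{Y_r\ge s}]\ge cr^{7/4}$.

Let $m$ be the magnetization in $\Lambda(2r)$ under the critical Ising measure. Translation invariance, the Edwards–Sokal coupling and Lebowitz's inequality [Leb74] give
$$|\Lambda(r)|\,\phi[Y_r^3]\ \le\ \phi\Big[\sum_{\text{clusters }A}|A\cap\Lambda(2r)|^4\Big]\ \le\ \langle m^4\rangle\ \le\ 3\langle m^2\rangle^2\ \le\ Cr^{15/2}.$$
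Hence $\phi[Y_r^3]\le Cr^{11/2}$. By Hölder's inequality,
$$\phi(|\mathcal C(0)|\ge s)\ \ge\ \frac{\phi[Y_r\mathbb 1_{Y_r\ge s}]^{3/2}}{\phi[Y_r^3]^{1/2}}\ \ge\ cr^{-1/8}\ \ge\ cs^{-1/15}.\qquad∎$$
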